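\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Entropy, chaos and horseshoes: a short proof]{Entropy, Chaos and Horseshoes for Random Dynamical Systems: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short, elementary proof of the theorem of Huang and Lu that positive topological entropy on a random compact invariant set in a Polish space implies Li--Yorke chaos and horseshoes. All the conclusions come from one compact set, which realizes every two-symbol itinerary along times of positive density and whose images have arbitrarily small diameter. The proof uses no measure-theoretic entropy, and it gives the full horseshoe over every ergodic base. The integrals defining the entropy are understood to be finite. We show that the statement can fail when they diverge, and we determine exactly when it still holds.
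\end{abstract}

\maketitle

\section{Introduction}

Topological entropy counts distinguishable orbits, and one would like to know what structure a positive value forces on these orbits. For smooth systems with a hyperbolic measure of positive entropy, horseshoes were found by Katok \cite{K} on compact manifolds and by Lian and Young \cite{LY} in Hilbert spaces. For continuous maps of compact metric spaces, positive entropy gives Li--Yorke chaos, by Blanchard, Glasner, Kolyada and Maass \cite{BGKM}. It also gives two disjoint closed sets that can be visited in any prescribed order along times of positive density; see \cite{GW,HY,KL}.

Huang and Lu \cite{HL} extended the last two results to random dynamical systems on Polish spaces, a setting which includes random attractors of stochastic PDEs. In this paper we give a short proof of their theorem, in the following form. The terms are defined in Section 2.

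\medskip
\noindent{\bf Main Theorem.} {\it Let $\phi$ be a continuous random dynamical system on a Polish space $X$ over an ergodic system $(\Omega,\mathcal F,P,\theta)$, and let $K$ be an invariant random compact set. Suppose that $\htop(\phi,K)>0$, the integrals in its definition being finite. Then
\begin{itemize}
\item[(i)] $(\phi,K)$ is chaotic in the sense of Li--Yorke;
\item[(ii)] $(\phi,K)$ has a weak horseshoe of two symbols;
\item[(iii)] $(\phi,K)$ has a full horseshoe of two symbols.
\end{itemize}}
\medskip

In \cite{HL} it is also assumed that $\Omega$ is Polish, that $\phi(\omega)$ is injective, and that it maps $K(\omega)$ onto $K(\theta\omega)$. Part (iii) is stated there for a compact base, with continuity assumptions in $\omega$. We need none of this. Taking $\Omega$ to be a point gives the deterministic case.

\medskip
\noindent{\bf Corollary.} {\it A continuous map of a Polish space with positive topological entropy on a compact invariant set is Li--Yorke chaotic and has a full horseshoe on that set.}
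\medskip

The finiteness of the integrals is automatic if $\htop<\infty$, and it allows $\htop=\infty$. It is not written out in \cite{HL}, but it cannot simply be omitted. A divergent integral makes $\htop$ infinite whatever the maps are, and Example \ref{ex} satisfies every hypothesis printed in \cite{HL} while (i)--(iii) all fail. Our proof covers the divergent case as far as the theorem is true there. It only uses the positivity of a truncated entropy $h^*$, and this condition is \emph{necessary and sufficient} for (i)--(iii) to hold together. In particular it holds whenever $K$ carries an invariant measure of positive entropy, which is the one consequence of $\htop>0$ used in \cite{HL}; see Proposition \ref{nec}.

\smallskip
The proof in \cite{HL} passes through the variational principle, natural extensions and the relative Pinsker factor. It then obtains the horseshoe from Rohlin's theory and the Karpovsky--Milman lemma, and the chaos from the ergodicity of a relatively independent product. The later work of Huang and Zhang \cite{HZ} on full horseshoes for stochastic flows also uses the relative Pinsker factor. For a single map of a compact space, Kerr and Li \cite{KL} gave combinatorial proofs, in which chaos requires a further inductive construction of independent tuples.

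Our argument works directly with separated sets. Its main point is that proximality can be arranged \emph{before} looking for a horseshoe. By the pigeonhole principle, an exponentially large separated set has an exponentially large subset whose orbits all come together, at finer and finer scales, along sparse sets of times. We apply one counting inequality to this subset and pass to the limit. The result is a horseshoe in which all pairs of points are proximal, and chaos follows at once. Besides basic measure theory and compactness, we use only Birkhoff's theorem and, for measurability, the projection theorem.

We have not seen this pigeonhole step elsewhere, although it is similar in spirit to the use of partitions of shrinking diameter in \cite{BHR}. The other ingredients adapt known ideas, and we prove them in full. Lemma \ref{count} plays the role of \cite[Lemma 3.3]{KL}. Counting shattered sets goes back to Pajor \cite{P} and was applied to separated sets by Mendelson and Vershynin \cite{MV}. The halving step in our proof is that of Alon, Hanneke, Holzman and Moran \cite{AHHM} for partial concept classes, which were connected with dynamics in \cite{GMRT}. Lemma \ref{dens} is a measurable version of the averaging argument in \cite{GW} and \cite[Section 5]{HL}; see also \cite{HZ}. The final extraction of a Cantor set is the standard construction of Mycielski \cite{M}; compare \cite{BHS}.

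Section 2 states the results and Section 3 contains three lemmas. The horseshoe is constructed in Section 4 and the chaotic set in Section 5. The appendix discusses the entropy hypothesis and is not used in the proof.

\section{Statement of Results}

We write $\N=\{0,1,2,\dots\}$ and $[n]=\{0,\dots,n-1\}$. The \emph{density} of $J\subset\N$ is $\rho(J)=\lim_n|J\cap[n]|/n$, when this limit exists. Logarithms are natural, and $d(A,B)=\inf\{d(x,y):x\in A,\ y\in B\}$.

\subsection{Random Dynamical Systems and Random Invariant Sets}

Throughout, $(X,d)$ is a Polish space and $\theta$ is an ergodic measure-preserving map, not necessarily invertible, of a probability space $(\Omega,\mathcal F,P)$. We may take $\mathcal F$ to be complete. A \emph{continuous random dynamical system} is generated by a measurable map $(\omega,x)\mapsto\phi(\omega)x\in X$ which is continuous in $x$. Its iterates are
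\[
\phi^0_\omega=\mathrm{id},\qquad \phi^j_\omega=\phi(\theta^{j-1}\omega)\circ\dots\circ\phi(\omega).
\]
An \emph{invariant random compact set} is a set $K\in\mathcal F\otimes\mathcal B(X)$ whose sections $K(\omega)$ are nonempty and compact and satisfy $\phi(\omega)K(\omega)\subset K(\theta\omega)$. If these assumptions hold only almost surely, we restrict to a forward invariant set of full measure on which they hold.

Let $U=(U_1,U_2)$ be a pair of subsets of $X$. A set $Z\subset K(\omega)$ \emph{$U$-shatters} $J\subset\N$ (at $\omega$) if for every $s\in\{1,2\}^J$ there is $x\in Z$ with
\[
\phi^j_\omega x\in U_{s(j)}\quad\text{for all }j\in J.
\]
We then say that $x$ \emph{realizes} $s$. Note that $\phi^j_\omega x\in K(\theta^j\omega)$ by invariance.

The following notions are those of \cite{HL}. Let $U_1,U_2$ be nonempty, closed and bounded, with $d(U_1,U_2)>0$.
\begin{itemize}
\item $U$ is a \emph{weak horseshoe} if there is $b>0$ such that, for a.e.\ $\omega$ and all sufficiently large $m$ (depending on $\omega$), $K(\omega)$ $U$-shatters some $J_m\subset[m]$ with $|J_m|\ge bm$.
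\item $U$ is a \emph{full horseshoe} if there is $b>0$ such that, for a.e.\ $\omega$, $K(\omega)$ $U$-shatters some $J\subset\N$ whose density exists and is at least $b$.
\end{itemize}
A set $S\subset K(\omega)$ is \emph{$\kappa$-chaotic} if all distinct $x,y\in S$ satisfy
\[
\liminf_{j\to\infty}d(\phi^j_\omega x,\phi^j_\omega y)=0,\qquad
\limsup_{j\to\infty}d(\phi^j_\omega x,\phi^j_\omega y)\ge\kappa .
\]
We call $(\phi,K)$ \emph{chaotic in the sense of Li--Yorke} if, for some $\kappa>0$, almost every $K(\omega)$ contains a $\kappa$-chaotic set which is a nonempty countable union of Cantor sets.

\subsection{Entropy}

Let $r_n(\omega,\epsilon)$ be the largest size of a set $E\subset K(\omega)$ such that any two distinct $x,y\in E$ satisfy $d(\phi^j_\omega x,\phi^j_\omega y)>\epsilon$ for some $j\in[n]$. The topological entropy is
\begin{equation}\label{htop}
\htop(\phi,K)=\sup_{\epsilon>0}\,\limsup_{n\to\infty}\frac1n\int\log r_n(\omega,\epsilon)\,dP .
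\end{equation}
For a compact set $C\subset X$, put
\[
T_C(\omega)=\{j\in\N:K(\theta^j\omega)\subset C\}.
\]
Define $r^C_n(\omega,\epsilon)$ in the same way as $r_n(\omega,\epsilon)$, but with $j$ restricted to $T_C(\omega)\cap[n]$. The \emph{truncated entropy} is
\[
h^*(\phi,K)=\sup_{C,\,\epsilon}\,\limsup_{n\to\infty}\frac1n\int\log r^C_n(\omega,\epsilon)\,dP .
\]

For measurability we use the projection theorem \cite[Theorem III.23]{CV}: if $Y$ is Polish and $\mathcal F$ is complete, then every set in $\mathcal F\otimes\mathcal B(Y)$ projects to a set in $\mathcal F$. Taking $Y=X^q$, $q\ge1$, we see that any event of the form ``some finite tuple of points of $K(\omega)$ satisfies a given jointly measurable condition'' is measurable. This covers $\{K(\omega)\not\subset C\}$, the functions $r_n$ and $r_n^C$, and the families $\mathcal I^U_n$ of Section 4.

\subsection{Main Result}

The first theorem gives a horseshoe inside a set which collapses infinitely often.

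\begin{thm}\label{horse}
If $h^*(\phi,K)>0$, then there are $b>0$ and a pair $U=(U_1,U_2)$ of disjoint nonempty compact subsets of $X$ with the following property. For a.e.\ $\omega$ there are a compact set $Z\subset K(\omega)$ and a set $J\subset\N$ such that
\begin{itemize}
\item[(a)] $\rho(J)$ exists, $\rho(J)\ge b$, and $Z$ $U$-shatters $J$;
\item[(b)] $\liminf_{j\to\infty}\diam\phi^j_\omega Z=0$.
\end{itemize}
\end{thm}

The second is a consequence of the first.

\begin{thm}\label{chaos}
If $h^*(\phi,K)>0$, then there is $\kappa>0$ such that $K(\omega)$ contains a $\kappa$-chaotic Cantor set for a.e.\ $\omega$.
\end{thm}

These two results contain the Main Theorem. Under its hypothesis, $h^*=\htop>0$ by Lemma \ref{trunc} below. Theorem \ref{chaos} gives (i), and Theorem \ref{horse}(a) gives (iii). Taking $J_m=J\cap[m]$ gives (ii) with the constant $b/2$.

\section{Basic Lemmas}

\subsection{Entropy of a Random Compact Set}

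The first part of the next lemma is the well-known tightness of random compact sets; see \cite{C}.

\begin{lem}\label{trunc}
For every $\delta>0$ there is a compact $C\subset X$ with $P(K(\omega)\not\subset C)<\delta$. If $\log r_1(\cdot,\epsilon)$ is integrable for every $\epsilon>0$, then $h^*(\phi,K)=\htop(\phi,K)$.
\end{lem}

\begin{proof}
Fix a dense sequence in $X$ and a complete compatible metric. Let $F_k$ be the union of the closed balls of radius $1/k$, in this metric, about the first $N_k$ points of the sequence. Since each $K(\omega)$ is compact, $P(K(\omega)\not\subset F_k)<2^{-k}\delta$ for large $N_k$. The set $C=\bigcap_{k\ge1}F_k$ is closed and totally bounded, and is as required.

Clearly $h^*\le\htop$. Conversely, a maximal $\epsilon/2$-separated subset of $K(\omega)$ gives a partition of $K(\omega)$ into at most $r_1(\omega,\epsilon/2)$ cells of diameter at most $\epsilon$. Sort the points of a set counted by $r_n(\omega,\epsilon)$ according to the cells their orbits visit at the times in $[n]\setminus T_C(\omega)$. Each class has at most $r^C_n(\omega,\epsilon)$ points, so
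\[
r_n(\omega,\epsilon)\le r_n^C(\omega,\epsilon)\prod_{j\in[n]\setminus T_C(\omega)}r_1(\theta^j\omega,\epsilon/2).
\]
Hence the $\limsup$ in \eqref{htop} is at most $h^*+\int_{\{K(\omega)\not\subset C\}}\log r_1(\omega,\epsilon/2)\,dP$. Now let $\delta\to0$.
\end{proof}

\subsection{A Combinatorial Lemma}

Let $\Lambda$ be a finite set, and for each $i\in\Lambda$ let $A_i^1,A_i^2$ be two disjoint sets. A set $Z$ is \emph{$\Lambda$-separated} if for any two distinct points of $Z$ there is $i\in\Lambda$ such that one lies in $A_i^1$ and the other in $A_i^2$. It \emph{shatters} $H\subset\Lambda$ if for every $s\in\{1,2\}^H$ some point of $Z$ lies in $A_i^{s(i)}$ for all $i\in H$. Let $\mathcal S_\Lambda(Z)$ be the family of subsets of $\Lambda$ shattered by $Z$. Thus $\emptyset\in\mathcal S_\Lambda(Z)$ exactly when $Z\ne\emptyset$.

\begin{lem}\label{count}
Let $Z$ be finite, nonempty and $\Lambda$-separated, and let $D$ be the largest size of a set it shatters. Then for every integer $p\ge1$,
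\[
\log|Z|\le (p+1)2^{-p}|\Lambda|+p^2D .
\]
\end{lem}

\begin{proof}
Put $\lambda=1+2^{-p}$. We show by induction on $|\Lambda|$ that every finite $\Lambda$-separated set $Z$, empty or not, satisfies
\begin{equation}\label{ind}
|Z|\le\lambda^{|\Lambda|}\,|\mathcal S_\Lambda(Z)|^p .
\end{equation}
If $\Lambda=\emptyset$, then $|Z|=|\mathcal S_\Lambda(Z)|\le1$. Otherwise fix $i\in\Lambda$ and put
\[
\Lambda'=\Lambda\setminus\{i\},\qquad \mathcal S=\mathcal S_\Lambda(Z),\qquad \mathcal S_c=\mathcal S_{\Lambda'}(Z\cap A_i^c)\quad(c=1,2).
\]
The family $\mathcal S$ contains $\mathcal S_1\cup\mathcal S_2$, and it contains $H\cup\{i\}$ for each $H\in\mathcal S_1\cap\mathcal S_2$. So $|\mathcal S_1|+|\mathcal S_2|\le|\mathcal S|$, and by symmetry we may assume $|\mathcal S_1|\le|\mathcal S|/2$. Neither $Z\cap A_i^1$ nor $Z\setminus A_i^1$ meets both $A_i^1$ and $A_i^2$, so both are $\Lambda'$-separated. By induction,
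\[
|Z|=|Z\cap A_i^1|+|Z\setminus A_i^1|
\le\lambda^{|\Lambda'|}\bigl((|\mathcal S|/2)^p+|\mathcal S|^p\bigr)=\lambda^{|\Lambda|}|\mathcal S|^p .
\]
This proves \eqref{ind}. Finally,
\[
|\mathcal S_\Lambda(Z)|\le\sum_{H\subset\Lambda}2^{p(D-|H|)}=2^{pD}\lambda^{|\Lambda|}.
\]
Insert this in \eqref{ind} and use $\log\lambda\le2^{-p}$ and $\log2\le1$.
\end{proof}

\subsection{Sets of Positive Density}

Identify subsets of $\N$ with points of the compact space $\Sigma=\{0,1\}^{\N}$. The shift is $\sigma J=\{j\in\N:j+1\in J\}$.

\begin{lem}\label{dens}
For $n\ge1$, let $\mathcal I_n(\omega)$ be a nonempty family of subsets of $[n]$, depending measurably on $\omega$, such that
\begin{equation}\label{her}
J\in\mathcal I_n(\omega),\ \ i+m\le n\quad\Longrightarrow\quad(\sigma^iJ)\cap[m]\in\mathcal I_m(\theta^i\omega).
\end{equation}
Suppose that $\int\max\{|J|:J\in\mathcal I_n(\omega)\}\,dP\ge bn$ for infinitely many $n$. Then for a.e.\ $\omega$ there is $J\subset\N$ such that $\rho(J)$ exists, $\rho(J)\ge b$, and $J\cap[m]\in\mathcal I_m(\omega)$ for all $m\ge1$.
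\end{lem}

\begin{proof}
Consider only those $n$ for which the assumed inequality holds. Let $J_n(\omega)$ be the lexicographically first member of $\mathcal I_n(\omega)$ of largest size. Put $\Theta=\theta\times\sigma$, and let $\nu_n$ be the law of $\Theta^i(\omega,J_n(\omega))$, where $\omega$ has law $P$ and $i$ is independent of $\omega$ and uniform in $[n]$.

The first marginal of $\nu_n$ is $P$. So for each clopen $W\subset\Sigma$ there is a function $0\le f_{n,W}\le1$ with $\nu_n(A\times W)=\int_Af_{n,W}\,dP$ for all $A\in\mathcal F$. There are countably many $W$, so along a subsequence each $f_{n,W}$ converges weakly in $L^2(P)$ to some $f_W$. For a.e.\ $\omega$, the map $W\mapsto f_W(\omega)$ is a finitely additive probability on the clopen sets. By compactness it extends to a Borel probability $\nu_\omega$ on $\Sigma$. Let $d\nu=d\nu_\omega\,dP$. Then $\nu_n(Q)\to\nu(Q)$ for every $Q$ in the algebra $\mathcal A$ generated by the rectangles $A\times W$.

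The algebra $\mathcal A$ is preserved by $\Theta^{-1}$, and it contains $Q_0=\{(\omega,J):0\in J\}$ and $Q_m=\{(\omega,J):J\cap[m]\in\mathcal I_m(\omega)\}$ for $m\ge1$. By the definition of $\nu_n$ and \eqref{her},
\[
|\nu_n(\Theta^{-1}Q)-\nu_n(Q)|\le\frac1n,\qquad \nu_n(Q_0)\ge b,\qquad \nu_n(Q_m)\ge1-\frac mn\quad(m\ge1).
\]
Thus $\nu$ is $\Theta$-invariant, $\nu(Q_0)\ge b$, and $\nu(Q_m)=1$ for $m\ge1$.

By Birkhoff's theorem applied to $1_{Q_0}$, the density $\rho(J)$ exists $\nu$-a.e., is $\Theta$-invariant, and has integral at least $b$. Since $\theta$ is ergodic, for every $A\in\mathcal F$ we have, as $N\to\infty$,
\[
\int_{A\times\Sigma}\rho\,d\nu=\int\Bigl(\frac1N\sum_{i<N}1_A(\theta^i\omega)\Bigr)\rho(J)\,d\nu
\longrightarrow P(A)\int\rho\,d\nu\ge bP(A).
\]
So for a.e.\ $\omega$ we have $\int\rho\,d\nu_\omega\ge b$, and hence $\nu_\omega(\rho\ge b)>0$. Also, for a.e.\ $\omega$, $\nu_\omega$-almost every $J$ satisfies $(\omega,J)\in\bigcap_{m\ge1}Q_m$. The lemma follows.
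\end{proof}

\section{Proof of Theorem \ref{horse}}

Since $h^*>0$, there are a compact set $C$ and numbers $\epsilon,h>0$ with
\begin{equation}\label{start}
\int\log r_n^C(\omega,\epsilon)\,dP\ge3hn\quad\text{for infinitely many }n .
\end{equation}
Write $T=T_C$. We have $P(K(\omega)\subset C)>0$, since otherwise $r_n^C=1$ a.e. By ergodicity, $T(\omega)$ is infinite for a.e.\ $\omega$. We make three choices, none of which depends on $\omega$ or $n$.
\begin{itemize}
\item Cover $C$ by finitely many nonempty compact sets of diameter at most $\epsilon/2$, and let $\mathcal U$ be the set of ordered pairs of disjoint members of this cover. If $x,y\in C$ and $d(x,y)>\epsilon$, then $(x,y)\in U_1\times U_2$ for some $U\in\mathcal U$. In particular $\mathcal U\neq\emptyset$, by \eqref{start}.
\item Choose an integer $p\ge1$ with $(p+1)2^{-p}|\mathcal U|\le h$.
\item For each $k\ge1$ choose a finite partition $\alpha_k$ of $C$ into sets of diameter at most $1/k$. Then choose positive integers $L_k$ with $\sum_kL_k^{-1}\log|\alpha_k|\le h$.
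\end{itemize}

Call a set $Z\subset K(\omega)$ \emph{$n$-pinched} (at $\omega$) if, for every $k\ge1$ and every interval of integers $I\subset[n]$,
\begin{equation}\label{pinch}
|I\cap T(\omega)|\ge L_k\quad\Longrightarrow\quad\min_{j\in I}\,\diam\phi^j_\omega Z\le1/k .
\end{equation}
For $U\in\mathcal U$, let $\mathcal I_n^U(\omega)$ be the family of sets $J\subset[n]$ that are $U$-shattered by some nonempty finite $n$-pinched $Z\subset K(\omega)$. Let $a_n^U(\omega)$ be the largest size of such a $J$. Taking $Z$ to be a point shows that $\emptyset\in\mathcal I_n^U(\omega)$. Since $T(\theta^i\omega)=\sigma^iT(\omega)$, replacing $Z$ by $\phi^i_\omega Z$ shows that these families satisfy \eqref{her}.

\medskip
\noindent{\it Step 1. A large separated set has a large pinched subset.}
Fix $\omega$ and $n$, and let $E\subset K(\omega)$ attain the maximum in the definition of $r_n^C(\omega,\epsilon)$. For each $k$, call the $L_k$-th, $2L_k$-th, \dots\ elements of $T(\omega)\cap[n]$ the \emph{$k$-marked} times. There are at most $n/L_k$ of them. Label each $x\in E$ by recording, for every $k$ and every $k$-marked time $j$, the cell of $\alpha_k$ containing $\phi_\omega^jx$. The number of labels is at most
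\[
\prod_k|\alpha_k|^{n/L_k}\le e^{hn}.
\]
So some $Z\subset E$ with $|Z|\ge e^{-hn}|E|$ carries a single label. An interval $I\subset[n]$ with $|I\cap T(\omega)|\ge L_k$ contains a $k$-marked time $j$, and $\phi^j_\omega Z$ then lies in one cell of $\alpha_k$. Hence $Z$ is $n$-pinched.

\medskip
\noindent{\it Step 2. The pinched subset shatters many times.}
Apply Lemma \ref{count} to this $Z$, with
\[
\Lambda=[n]\times\mathcal U,\qquad A^c_{(j,U)}=(\phi^j_\omega)^{-1}U_c\quad(c=1,2).
\]
The choice of $\mathcal U$ makes $Z$ $\Lambda$-separated. If $Z$ shatters $H\subset\Lambda$, then $\{j:(j,U)\in H\}\in\mathcal I_n^U(\omega)$ for each $U$, so $|H|\le\sum_Ua_n^U(\omega)$. Therefore
\[
\log r_n^C(\omega,\epsilon)\le hn+\log|Z|\le2hn+p^2\sum_{U\in\mathcal U}a_n^U(\omega).
\]
Integrate the two ends of this inequality and compare with \eqref{start}. Since $\mathcal U$ is finite, one fixed $U\in\mathcal U$ satisfies
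\[
\int a_n^U\,dP\ge bn\quad\text{for infinitely many }n,\qquad\text{where } b=\frac{h}{p^2|\mathcal U|}.
\]

\medskip
\noindent{\it Step 3. Passage to the limit.}
By Lemma \ref{dens}, for a.e.\ $\omega$ there is a set $J$ of density at least $b$ such that, for every $m$, some nonempty finite $m$-pinched set $Z_m\subset K(\omega)$ $U$-shatters $J\cap[m]$. Fix such an $\omega$ with $T(\omega)$ infinite. Since $K(\omega)$ is compact, a subsequence of $(Z_m)$ converges in the Hausdorff metric to a compact set $Z\subset K(\omega)$. We let $m$ run through this subsequence.

Given $s\in\{1,2\}^J$, choose $x_m\in Z_m$ realizing the restriction of $s$ to $J\cap[m]$. Any limit point of $(x_m)$ lies in $Z$. It realizes $s$, because $U_1,U_2$ are closed and each $\phi_\omega^j$ is continuous. This proves (a).

For each $j$ we have $\diam\phi^j_\omega Z_m\to\diam\phi^j_\omega Z$. So $Z$ satisfies \eqref{pinch} for every $k$ and every finite interval $I\subset\N$. Since $T(\omega)$ is infinite, for each $k$ there are intervals with $|I\cap T(\omega)|\ge L_k$ that begin arbitrarily late. This proves (b). \hfill$\square$

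\section{Proof of Theorem \ref{chaos}}

Take $U$, $\omega$, $Z$ and $J$ as in Theorem \ref{horse}, and put $\kappa=d(U_1,U_2)/2>0$. By (b), any two points of $Z$ satisfy the $\liminf$ condition for a chaotic set. It remains to find a Cantor set in $Z$ satisfying the $\limsup$ condition.

Partition $J$ into infinitely many infinite sets. For each $s\in\{1,2\}^J$ that is constant on every one of them, choose a point of $Z$ realizing $s$. Two different such $s$ disagree infinitely often. So the chosen points form an uncountable set $Y$, and distinct $x,y\in Y$ satisfy
\begin{equation}\label{far}
d(\phi^j_\omega x,\phi^j_\omega y)\ge2\kappa\quad\text{for infinitely many }j .
\end{equation}
Remove the countably many points that have a countable neighborhood in $Y$. We may then assume that $Y$ has no isolated points.

We construct closed balls $B_w$ of the space $Z$, indexed by $w\in\{0,1\}^k$, $k\ge0$, with centers in $Y$ and radii in $(0,2^{-k}]$, such that $B_{w0}\cup B_{w1}\subset B_w$ and
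\begin{equation}\label{balls}
\text{for distinct }v,w\in\{0,1\}^k\text{ there is }j\ge k\text{ with }d(\phi^j_\omega B_v,\phi^j_\omega B_w)\ge\kappa .
\end{equation}
Start with any ball of radius $1$ centered in $Y$. Given the balls of level $k$, which are disjoint by \eqref{balls}, choose two distinct points of $Y$ in the interior of each. By \eqref{far} and continuity, sufficiently small balls about these $2^{k+1}$ points serve for level $k+1$.

The set $S=\bigcap_k\bigcup_{w\in\{0,1\}^k}B_w$ is a Cantor set in $Z$. Two distinct points of $S$ lie in different balls at all large levels, so \eqref{balls} gives the $\limsup$ condition. This completes the proof of Theorem \ref{chaos} and of the Main Theorem. \hfill$\square$

\begin{rem}
For a single map we have $T(\omega)=\N$, so by \eqref{pinch} the times at which the image of $S$ has diameter at most $1/k$ have bounded gaps. Thus $S$ is even syndetically $\kappa$-scrambled in the sense of \cite{MO}.
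\end{rem}

\appendix
\section{The Entropy Hypothesis}

Here we justify the statements made in the introduction about divergent integrals. No integrability is assumed.

An \emph{invariant measure on $K$} is a probability $\mu$ on $\Omega\times X$ with marginal $P$ and $\mu(K)=1$ which is preserved by $\Phi(\omega,x)=(\theta\omega,\phi(\omega)x)$. Its entropy is
\[
h_\mu(\phi)=\sup_\alpha\lim_{n\to\infty}\frac1nH_\mu(\xi_0,\dots,\xi_{n-1}\mid\omega).
\]
Here $\alpha=\{A_1,\dots,A_q\}$ runs over the finite Borel partitions of $X$, and $\xi_j(\omega,x)$ is the index of the cell containing $\phi^j_\omega x$.

\begin{prop}\label{nec}
{\rm(a)} If $(\phi,K)$ has a weak horseshoe, then $h^*(\phi,K)>0$. Hence conclusions {\rm(i)--(iii)} hold together if and only if $h^*(\phi,K)>0$.

{\rm(b)} Every invariant measure $\mu$ on $K$ satisfies $h_\mu(\phi)\le h^*(\phi,K)$.
\end{prop}

\begin{proof}
(a) Let $U$, $b$ and $J_m$ be as in the definition. Take $0<\epsilon<d(U_1,U_2)$ and, by Lemma \ref{trunc}, a compact $C$ with $P(K(\omega)\not\subset C)<b/2$. By Birkhoff's theorem, for a.e.\ $\omega$ and all large $m$ we have $|J_m\cap T_C(\omega)|\ge bm/2$, and so $r_m^C(\omega,\epsilon)\ge2^{bm/2}$. Fatou's lemma gives $h^*\ge\frac b2\log2$.

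(b) We adapt the usual proof of the easy half of the variational principle. Fix $\alpha$ and $\delta>0$. Choose compact sets $B_a\subset A_a$ and a compact $C$ such that
\[
G=\{(\omega,x):K(\omega)\subset C,\ x\in B_1\cup\dots\cup B_q\}
\]
has $\mu(G)>1-\delta$. Let $\epsilon>0$ be smaller than the distances between different $B_a$. Put $\zeta_j=0$ on $\Phi^{-j}G$ and $\zeta_j=\xi_j$ elsewhere. If two points of $K(\omega)$ have the same word $(\zeta_j)_{j<n}$ and different words $(\xi_j)_{j<n}$, then their orbits are more than $\epsilon$ apart at a time in $T_C(\omega)\cap[n]$. Therefore
\[
H_\mu(\xi_0,\dots,\xi_{n-1}\mid\omega)\le nH_\mu(\zeta_0)+\int\log r_n^C(\omega,\epsilon)\,dP .
\]
Divide by $n$ and let $n\to\infty$. The variable $\zeta_0$ takes at most $q+1$ values and vanishes with probability greater than $1-\delta$, so $H_\mu(\zeta_0)\to0$ as $\delta\to0$.
\end{proof}

\begin{ex}\label{ex}
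Let $\theta$ be the shift on $\Omega=\{0,1\}^{\mathbb Z}$. Let $P$ be the stationary renewal measure for which the gaps between consecutive $1$'s are independent with law $p_n=c\,(n\log n)^{-2}$, $n\ge2$. The mean gap $\tau=\sum np_n$ is finite. The measure $P$ is ergodic, as the system is a tower over a Bernoulli shift. For $\omega$ different from the zero sequence $\mathbf 0$, put $R(\omega)=1+\min\{|i|:\omega_i=1\}$. Then
\[
\int\log R\,dP=\frac1\tau\sum_{n\ge2}p_n\sum_{i<n}\log\bigl(1+\min(i,n-i)\bigr)=\infty,
\]
because the inner sum is of order $n\log n$. On $X=\mathbb R$ define
\[
\phi(\omega)x=\frac{R(\theta\omega)}{R(\omega)}\,x,\qquad K(\omega)=\{0\}\cup[R(\omega),2R(\omega)],
\]
with $\phi(\mathbf 0)=\mathrm{id}$ and $K(\mathbf 0)=\{0\}$. Each $\phi(\omega)$ is injective and maps $K(\omega)$ onto $K(\theta\omega)$. The function $R$ is locally constant away from $\mathbf 0$, tends to infinity at $\mathbf 0$, and satisfies $|R\circ\theta-R|\le1$. Hence $\phi(\omega)x$ is jointly continuous, and $d(x,K(\omega))$ is continuous in $\omega$ for each $x$. For $\epsilon<1$ we have $r_n(\omega,\epsilon)\ge R(\omega)$, so \eqref{htop} gives $\htop=+\infty$. Thus all the hypotheses printed in \cite[Theorems 2.1, 2.2 and 2.4]{HL} hold.

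On the other hand, $\phi^j_\omega x=R(\theta^j\omega)x/R(\omega)$ for $\omega\neq\mathbf 0$. So $|\phi^j_\omega x-\phi^j_\omega y|\ge|x-y|/R(\omega)$ for all $j$, and (i) fails. If $C\subset[-M,M]$ and $j\in T_C(\omega)$, then $|\phi^j_\omega x-\phi^j_\omega y|\le M|x-y|/R(\omega)$. It follows that $r_n^C(\omega,\epsilon)\le1+2M/\epsilon$, so $h^*=0$. By Proposition \ref{nec}(a), (ii) fails, and hence so does (iii). By Proposition \ref{nec}(b), every invariant measure on $K$ has $h_\mu(\phi)=0$. So the variational principle \cite[Proposition 3.7]{HL} must also be read with finite integrals.
\end{ex}

\end{document}
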